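\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\bar X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathsf{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean reflected SDEs in large time]{Mean Reflected SDEs in Large Time: Uniform Propagation of Chaos, Periodic Solutions and Chaotic Dynamics}
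\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behaviour of stochastic differential equations with mean reflection and of their particle approximations. Consider additive noise and a confining drift. We prove that the law converges, and that propagation of chaos is uniform in time, for all constraints, noise levels and constant shifts of the drift, if and only if the drift is nonincreasing. In that case the convergence is exponential, and the Euler scheme with $N$ particles and step $1/n$ has mean square error $O(1/N+\log n/n)$ uniformly in time. Otherwise there are periodic solutions. With multiplicative noise, even linear contracting coefficients do not give stability. In the Black--Scholes model, a concave utility constraint can make the law move chaotically, and the particle approximation then breaks down by a time of order $\log N$.
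\end{abstract}

\maketitle

\section{Introduction}

A mean reflected stochastic differential equation (MR-SDE) is a system of the form
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&X_t=X_0+\int_0^t b(X_s)\dd s+\int_0^t\sigma(X_s)\dd B_s+K_t,\qquad t\ge0,\\
&\E[h(X_t)]\ge0,\qquad \int_0^t\E[h(X_s)]\dd K_s=0,\qquad t\ge0.
\end{aligned}\right.
\end{equation}
Here $B$ is a real Brownian motion and $h$ is increasing. The unknown $K$ is deterministic and nondecreasing, and it pushes the whole law to the right, only when this is needed to keep the constraint. We ask what the solution does as $t\to\infty$, and for how long a particle system can follow it.

Mean reflection was introduced for backward equations by Briand, Elie and Hu \cite{BEH}. Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL} approximated \eqref{eq:main} by $N$ obliquely reflected particles and derived a numerical scheme. Their bound for the particle error on $[0,T]$ contains a factor $\exp(CT^2)$. The theory now covers jumps \cite{BGL}, normal reflection \cite{BCCH}, two constraints \cite{FS}, several dimensions \cite{JLM} and backward particle systems \cite{BH,Li}. To our knowledge, all the available approximation results concern a bounded time interval. The closest work on large times is that of Eberle, Niethammer and Schlichting \cite{ENS}, on a Fokker--Planck equation with prescribed mean. This is the analogue of an affine $h$. Their equation is a gradient flow, and it converges to equilibrium even in a multi-well potential.

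For McKean--Vlasov equations, estimates that are uniform in time are usually deduced from convexity or from smallness of the interaction \cite{Mal,DEGZ}. Without such conditions there may be periodic solutions \cite{Sch}, whose phase is eventually lost by the particles \cite{LP}. The interaction in \eqref{eq:main} has no small parameter, and for nonlinear $h$ the gradient structure of \cite{ENS} is lost. When two solutions are compared by It\^o's formula, the term $\E[X_t-X'_t]\dd(K-K')_t$ has no sign.

The question also has a financial meaning. In \cite{BCGL}, $X$ is a position, the constraint expresses that its risk is acceptable, and $K$ is the capital that has been added. A concave $h$ corresponds to a bound on expected utility. One would like to know whether capital is eventually added at a constant rate, and whether a simulation over a long horizon can be trusted. We shall see that the constraint alone can create cycles, and even chaotic motion, in a model which is ergodic without it.

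\medskip

Section \ref{sec:prelim} contains the assumptions and two preliminary estimates. In Section \ref{sec:stable} the noise is additive and the drift is nonincreasing and confining. For every bi-Lipschitz $h$, we prove exponential convergence to an explicit equilibrium (Theorem \ref{th:erg}). We also prove that the mean square error of the scheme of \cite{BCGL} is $O(1/N+\log n/n)$ uniformly in time (Theorem \ref{th:unif}). No smallness, smoothness or concavity is required of $h$.

Section \ref{sec:periodic} gives the converse. Every confining drift which is not monotone has periodic solutions, for a suitable constraint, noise level and constant shift of the drift (Theorem \ref{th:per}). This yields a necessary and sufficient condition for uniform propagation of chaos to hold for all such data (Corollary \ref{cor:iff}).

In Section \ref{sec:chaos} we turn to the Black--Scholes coefficients, one of the test cases of \cite{BCGL}. We construct a smooth concave $h$ for which the mean of the solution rises in bursts, and the waiting times between bursts can follow any prescribed sequence of ``short'' and ``long'' (Theorem \ref{th:chaos}). The particle error is then of order one before time $C\log N$. Under the hypotheses of \cite{BCGL}, the error constant must therefore grow at least exponentially with $T$.

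\section{Assumptions and first properties of the solution}\label{sec:prelim}

Brownian motions are relative to a filtration $(\F_t)$, and initial conditions are $\F_0$-measurable. We write $[Y]$ for the law of $Y$ and $W_q$ for the Wasserstein distances, and we set
\[
\dBL(\mu,\mu')=\sup\Big\{\int\phi\dd(\mu-\mu'):\ |\phi|\le1,\ \mathrm{Lip}(\phi)\le1\Big\}.
\]
The positive constants $c$ and $C$ may change from line to line. The first assumption below is that of \cite{BCGL} and is always in force.

\begin{hyp}\label{H:basic}\hfill
\begin{enumerate}[(i)]
\item The functions $b$ and $\sigma$ are Lipschitz.
\item The function $h$ is increasing, and $m|x-y|\le|h(x)-h(y)|\le M|x-y|$ with $0<m\le M$.
\item $X_0\in L^2$ and $\E[h(X_0)]\ge0$.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{H:conf}\hfill
\begin{enumerate}[(i)]
\item The drift $b$ is $L$-Lipschitz, and $b'\le-\lambda_*<0$ almost everywhere outside some interval $[-R,R]$.
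\item The coefficient $\sigma$ is a positive constant.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{H:mono}
The drift $b$ is nonincreasing.
\end{hyp}

Assumption \ref{H:conf}(i) implies
\begin{equation}\label{eq:diss}
(x-y)(b(x)-b(y))\le C-c(x-y)^2.
\end{equation}
Put $G_0(\mu)=\inf\{x\ge0:\int h(x+z)\mu(\mathrm dz)\ge0\}$. We start from the following known result.

\begin{theorem}[\cite{BEH}, {\cite[Section 2]{BCGL}}]
Under Assumption \ref{H:basic}, the system \eqref{eq:main} has a unique continuous solution with $K$ deterministic, nondecreasing and $K_0=0$. With $U=X-K$, one has $K_t=\sup_{s\le t}G_0([U_s])$, and $G_0$ is $M/m$-Lipschitz for $W_1$. If $X_0\in L^q$ with $q\ge2$, then $\sup_{t\le T}|X_t|\in L^q$ for all $T$.
\end{theorem}

By Gronwall's lemma, the solution depends continuously on $X_0$ in $L^2$, locally uniformly in time. A solution restarted at time $s$ is again a solution, so that
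\begin{equation}\label{eq:Kinc}
K_t-K_s\le\frac Mm\sup_{s\le r\le t}\E|U_r-U_s|.
\end{equation}

We treat the particle system and the Euler scheme of \cite{BCGL} together. For an integer $n\ge2$ let $\underline t=\lfloor nt\rfloor/n$. For $n=\infty$ let $\underline t=t$ and $\log n/n=0$. Let $(\bX^i,B^i)_{1\le i\le N}$ be independent copies of $(X,B)$, and define $X^i=U^i+K^N$ by
\begin{equation}\label{eq:part}
U^i_t=\bX^i_0+\int_0^tb(X^i_{\underline s})\dd s+\int_0^t\sigma(X^i_{\underline s})\dd B^i_s,
\qquad
K^N_t=\sup_{s\le t}G_0\Big(\frac1N\sum_{i=1}^N\delta_{U^i_{\underline s}}\Big).
\end{equation}
The \emph{particle system} is the case $n=\infty$. In all cases $K^N$ is right-continuous and, by the definition of $G_0$,
\begin{equation}\label{eq:skN}
\sum_ih(X^i_{\underline t})\ge0\ \text{ for all }t,\qquad
\sum_ih(X^i_t)=0\ \text{ for $\mathrm dK^N$-almost every }t>0.
\end{equation}

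The first lemma controls the sampling error $\xi_t=\frac1N\sum_ih(\bX^i_t)-\E[h(X_t)]$.

\begin{lemma}\label{lem:mom}
Under Assumptions \ref{H:basic} and \ref{H:conf}, if $X_0\in L^4$, then
\[
\sup_{t\ge0}\E\Big[\sup_{t\le s\le t+1}|X_s|^4\Big]\le C,\qquad
\sup_{t\ge0}\E\Big[\sup_{t\le s\le t+1}|\xi_s|^4\Big]\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
The difference of two independent copies of $X$ does not contain $K$. By It\^o's formula and \eqref{eq:diss}, it is bounded in $L^4$. Hence so is $X_t-x_t$, where $x_t=\E X_t$, and
\[
|\E h(X_t)-h(x_t)|+|\E b(X_t)-b(x_t)|\le C.
\]
The constraint therefore bounds $x_t$ from below. When $x_t$ exceeds a large constant, the constraint is strict, $K$ is locally constant, and $\dot x_t=\E b(X_t)<0$. Thus $x_t$ is bounded and $X_t$ is bounded in $L^4$.

By \eqref{eq:Kinc}, $\E|X_t-X_s|^4\le C|t-s|^2$ for $|t-s|\le1$. Independence then gives $\E|\xi_t|^4\le CN^{-2}$ and $\E|\xi_t-\xi_s|^4\le CN^{-2}|t-s|^2$. Kolmogorov's criterion yields both estimates.
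\end{proof}

Under Assumptions \ref{H:conf} and \ref{H:mono}, define
\[
\lambda(x,y)=-\frac{b(x)-b(y)}{x-y}\in[0,L],\qquad w(x,y)=\frac{h(x)-h(y)}{x-y}\in[m,M],
\]
with the values $L$ and $m$ on the diagonal. If $|y|\ge R+1$, a proportion at least $1/(2R+1)$ of any segment ending at $y$ lies outside $[-R,R]$. Hence
\begin{equation}\label{eq:lamlow}
\lambda(x,y)\ge\lambda_0\mathbf 1_{|y|\ge R+1},\qquad\lambda_0=\lambda_*/(2R+1).
\end{equation}

\begin{lemma}\label{lem:mix}
Under Assumptions \ref{H:basic} and \ref{H:conf}, there is $\theta\in(0,1)$, depending only on $b$ and $\sigma$, such that for every solution and all integers $0\le j\le k$,
\[
\E\Big[\exp\Big(-\lambda_0\int_j^k\mathbf 1_{|X_t|\ge R+1}\dd t\Big)\Bigm|\F_j\Big]\le\theta^{2(k-j)}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $k=j+1$. Let $\tau=\inf\{t\ge j:X_t\ge-R-1\}\wedge(j+\frac13)$. If $\tau=j+\frac13$, the integral is at least $\frac13$. Otherwise, since $K$ is nondecreasing, $X_{\tau+\cdot}$ lies above the unreflected solution started at $-R-1$ and driven by $B_{\tau+\cdot}-B_\tau$. This solution is independent of $\F_\tau$. It stays above $R+1$ during $[\frac13,\frac23]$ with a probability $p_0>0$ depending only on $b$ and $\sigma$. Take $\theta^2=1-p_0(1-e^{-\lambda_0/3})$.
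\end{proof}

\section{Convergence to equilibrium and uniform in time approximation}\label{sec:stable}

For $k\ge0$, let $\pi_k$ be the probability with density proportional to $\exp\big(\frac2{\sigma^2}\int_0^x(b(y)+k)\dd y\big)$. The function $k\mapsto\int h\dd\pi_k$ is continuous and tends to $+\infty$. Let $k_*$ be the smallest $k\ge0$ at which it is nonnegative. The stationary diffusion with drift $b+k_*$ solves \eqref{eq:main} with $K_t=k_*t$.

\begin{theorem}\label{th:erg}
Let Assumptions \ref{H:basic}, \ref{H:conf} and \ref{H:mono} hold. There are $c,C>0$, depending only on $b$, $\sigma$ and $M/m$, such that any two solutions driven by the same Brownian motion satisfy
\[
\|X_t-X'_t\|_{L^2}\le Ce^{-ct}\|X_0-X'_0\|_{L^2},\qquad t\ge0.
\]
In particular $W_2([X_t],\pi_{k_*})\le Ce^{-ct}W_2([X_0],\pi_{k_*})$. Moreover, $K_t-k_*t$ converges exponentially fast to a finite limit.
\end{theorem}

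\begin{theorem}\label{th:unif}
Suppose in addition that $X_0\in L^4$. There are $C$ and $N_0$ such that, for $N\ge N_0$, $N_0\le n\le\infty$ and $1\le i\le N$,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\E\Big[\sup_{t\le s\le t+1}|X^i_s-\bX^i_s|^2\Big]\le C\Big(\frac1N+\frac{\log n}n\Big).
\end{equation}
\end{theorem}

Both results come from one deterministic lemma. Up to errors, the difference $\kappa$ of two reflection terms can only move towards a weighted average of its own past. The weights are unknown and vary in time, but they overlap enough to contract the oscillation of $\kappa$. The use of an oscillation instead of an energy is borrowed from consensus problems, see \cite{Mor}.

\begin{lemma}\label{lem:key}
Let $\av{\cdot}$ denote the expectation on a probability space $E$, and let $T$ be a positive integer. Let $\lambda:[0,T]\times E\to[0,L]$ and $w:[0,T]\times E\to[m,M]$ be measurable. Let $\kappa=\kappa^1-\kappa^2$, where $\kappa^1,\kappa^2:[0,T]\to\R$ are nondecreasing, right-continuous and vanish at $0$. Put
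\[
q_{s,t}=\exp\Big(-\int_s^t\lambda_u\dd u\Big),\qquad Z_t=\int_0^t\lambda_sq_{s,t}\kappa_s\dd s.
\]
Suppose that there are numbers $\epsilon_0,\dots,\epsilon_{T-1}\ge0$ such that, on each interval $(k,k+1]$,
\begin{equation}\label{eq:S}
\av{w_t(\kappa_t-Z_t)}\le m\epsilon_k\quad\mathrm d\kappa^1\text{-a.e.},\qquad
\av{w_t(\kappa_t-Z_t)}\ge-m\epsilon_k\quad\mathrm d\kappa^2\text{-a.e.}
\end{equation}
Write $\Sigma_j=\sum_{k\ge j}\epsilon_k$.
\begin{enumerate}[(i)]
\item For all $t\le T$, both $|\kappa_t|$ and $|\kappa_t-Z_t|$ are at most $2e^L\Sigma_0$.
\item Suppose that $T=r(r+2)$ for an integer $r\ge1$ and that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:M}
\av{q_{j,k}}\le\theta^{k-j}\quad\text{for all integers }0\le j<k\le T.
\end{equation}
Then $\av{|\kappa_T-Z_T|^2}^{1/2}\le C(e^{-cr}\Sigma_0+\Sigma_r)$, where $c$ and $C$ depend only on $L$, $M/m$ and $\theta$.
\end{enumerate}
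\end{lemma}

We first deduce the two theorems and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{th:erg}]
Take $E=\Omega$, $\kappa^1=K$, $\kappa^2=K'$, $\lambda_t=\lambda(X_t,X'_t)$ and $w_t=w(X_t,X'_t)$. The difference $D=X-X'$ solves $\mathrm dD_t=-\lambda_tD_t\dd t+\mathrm d\kappa_t$, whence
\[
D_t=q_{0,t}D_0+\kappa_t-Z_t.
\]
By \eqref{eq:lamlow} and Lemma \ref{lem:mix}, condition \eqref{eq:M} holds and $\|q_{0,k}D_0\|_{L^2}\le\theta^k\|D_0\|_{L^2}$. The quantity $\av{w_tD_t}=\E h(X_t)-\E h(X'_t)$ is nonpositive $\mathrm dK$-a.e.\ and nonnegative $\mathrm dK'$-a.e. So \eqref{eq:S} holds with $\epsilon_k=\frac Mm\theta^k\|D_0\|_{L^2}$. With $T=r(r+2)$, Lemma \ref{lem:key} gives
\[
\|D_T\|_{L^2}\le Ce^{-cr}\|D_0\|_{L^2},\qquad
\sup_{t\le T}\big(\|D_t\|_{L^2}+|\kappa_t|\big)\le C\|D_0\|_{L^2}.
\]
Choose $r$ so that $Ce^{-cr}\le\frac12$ and restart at the multiples of $T$. This proves the first estimate. It also shows that $K-K'$ varies by at most $C2^{-j}\|D_0\|_{L^2}$ between any two points of $[jT,(j+1)T]$. For the remaining assertions, let $X'$ be the stationary solution, with $(X_0,X'_0)$ optimally coupled.
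\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unif}]
We apply the lemma pathwise, on $E=\{1,\dots,N\}$ with the uniform measure. Write $\|f\|=(\E\av{f^2})^{1/2}$, and take
\[
D^i=X^i-\bX^i,\qquad\lambda^i_t=\lambda(X^i_t,\bX^i_t),\qquad w^i_t=w(X^i_t,\bX^i_t).
\]
Let $T=r(r+2)$ and consider a block $[jT,(j+1)T]$. We move its left end to time $0$, and let $\kappa^1,\kappa^2$ be the increments of $K^N,K$ from that time. No constant depends on the block, and only those written $C_T$ depend on $r$. Put
\[
\Delta^i=\sup_{t\le T}|X^i_t-X^i_{\underline t}|,\qquad \mathcal E=\|\Delta\|+N^{-1/2}.
\]
We now have
\[
D_t=q_{0,t}D_0+F_t+\kappa_t-Z_t,\qquad
F^i_t=\int_0^tq^i_{s,t}\big(b(X^i_{\underline s})-b(X^i_s)\big)\dd s,
\]
with $|F^i_t|\le LT\Delta^i$. Moreover $\av{w_tD_t}=\frac1N\sum_ih(X^i_t)-\E h(X_t)-\xi_t$. By \eqref{eq:skN}, this is at most $|\xi_t|$ for $\mathrm dK^N$-a.e.\ $t$, and at least $-|\xi_t|-M\av\Delta$ for $\mathrm dK$-a.e.\ $t$. So \eqref{eq:S} holds with
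\[
\epsilon_k=\frac Mm\av{q_{0,k}|D_0|}+\zeta,\qquad
\zeta=\frac1m\sup_{t\le T}|\xi_t|+\frac Mm(1+LT)\av\Delta.
\]
Lemma \ref{lem:mom} gives $\|\zeta\|\le C_T\mathcal E$. Lemma \ref{lem:mix}, applied to each $\bX^i$, and \eqref{eq:lamlow} give $\|q_{0,k}D_0\|\le\theta^k\|D_0\|$. Therefore $\|\Sigma_k\|\le C\theta^k\|D_0\|+C_T\mathcal E$, and Lemma \ref{lem:key}(i) yields
\begin{equation}\label{eq:supD}
\big\|\sup\nolimits_{t\le T}|D_t|\big\|\le C\|D_0\|+C_T\mathcal E.
\end{equation}

Let $\mathcal G$ be the event that
\[
\frac1N\sum_{i=1}^N\exp\Big(-\lambda_0\int_l^k\mathbf 1_{|\bX^i_t|\ge R+1}\dd t\Big)\le\theta^{k-l}
\quad\text{for all integers }0\le l<k\le T.
\]
Given the past $\F_0$ of the block, the terms of each sum are independent, lie in $[0,1]$ and have mean at most $\theta^{2(k-l)}$. Chebyshev's inequality gives $\mathbb P(\mathcal G^c\mid\F_0)\le C_T/N$. On $\mathcal G$, condition \eqref{eq:M} holds and we use Lemma \ref{lem:key}(ii). On $\mathcal G^c$, part (i) gives $|\kappa_T-Z_T|\le C_T(\av{|D_0|}+\zeta)$. Altogether,
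\begin{equation}\label{eq:DT}
\|D_T\|\le\big(Ce^{-cr}+C_TN^{-1/2}\big)\|D_0\|+C_T\mathcal E.
\end{equation}

If $n=\infty$, then $\Delta=0$. Otherwise $X^i_t-X^i_{\underline t}=(t-\underline t)b(X^i_{\underline t})+\sigma(B^i_t-B^i_{\underline t})$. The classical bound $\E\sup_{t\le T}|B_t-B_{\underline t}|^2\le C_T\log n/n$ (see \cite[Section 4]{BCGL}) and Lemma \ref{lem:mom} give
\[
\|\Delta\|\le C_T(\log n/n)^{1/2}+Ln^{-1}\big\|\sup\nolimits_{t\le T}|D_t|\big\|.
\]
Put $e_{N,n}=N^{-1/2}+(\log n/n)^{1/2}$. By \eqref{eq:supD}, we get $\mathcal E\le C_T(e_{N,n}+n^{-1}\|D_0\|)$ for large $n$. Choosing first $r$ and then $N_0$, we turn \eqref{eq:DT} into
\[
\|D_T\|\le\tfrac12\|D_0\|+C_Te_{N,n}.
\]
In the first block, $D^i_0=K^N_0\le|\xi_0|/m$. By induction, $\|D\|\le C_Te_{N,n}$ at the start of every block. We conclude with \eqref{eq:supD} and exchangeability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
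The hypotheses are unchanged when $\kappa$ is replaced by $-\kappa$. Let $V_j=\sup_{[j,T]}\kappa-\inf_{[j,T]}\kappa$ and $\rho=e^{-L}m/M$. The letter $v$ denotes any function on $E$ with $\av v=1$ and $\rho\le v\le1/\rho$. For $s\le t$,
\begin{equation}\label{eq:Z}
Z_t=q_{s,t}Z_s+\int_s^t\lambda_uq_{u,t}\kappa_u\dd u,\qquad\int_s^t\lambda_uq_{u,t}\dd u=1-q_{s,t}.
\end{equation}
In particular $Z_t$ lies between the infimum and the supremum of $\kappa$ on $[0,t]$.

\smallskip\noindent\emph{Step 1.} For an integer $k<T$ and $s\in[k,k+1]$, we claim that
\begin{equation}\label{eq:onestep}
A:=\sup_{[s,k+1]}\kappa\le\max\Big\{\kappa_s,\ \sup_v\av{vZ_s}+e^L\epsilon_k\Big\}.
\end{equation}
Suppose that $A>\kappa_s$ and let $0<\eta<A-\kappa_s$. Since $\kappa$ has to cross the level $A-\eta$ upwards, $\mathrm d\kappa^1$ charges $\{u\in(s,k+1]:\kappa_u>A-\eta\}$. Choose $u$ in this set at which the first inequality of \eqref{eq:S} holds. By \eqref{eq:Z}, $\kappa_u-Z_u\ge q_{s,u}(A-Z_s)-\eta$. Hence
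\[
\av{w_uq_{s,u}(A-Z_s)}\le m\epsilon_k+M\eta.
\]
Divide by $\av{w_uq_{s,u}}\ge me^{-L}$, take $v=w_uq_{s,u}/\av{w_uq_{s,u}}$ and let $\eta\to0$. This proves \eqref{eq:onestep}.

With $s=k$ we get $\sup_{[0,k+1]}\kappa\le\sup_{[0,k]}\kappa+e^L\epsilon_k$. By symmetry $V_0\le2e^L\Sigma_0$, and (i) follows.

\smallskip\noindent\emph{Step 2.} Assume \eqref{eq:M}. For integers $j\ge0$ with $l:=j+r\le T$, we show that
\begin{equation}\label{eq:osc}
V_{j+r}\le(1-c)V_j+C(\theta^rV_0+\Sigma_j).
\end{equation}
Put $a=\sup_{[j,T]}\kappa$ and $d_t=a-\kappa_t$, so that $0\le d\le V_j$ on $[j,T]$. The measure $\av{\lambda_s}\dd s$ gives $[l-1,l]$ a mass at least $\av{1-q_{l-1,l}}\ge1-\theta$. Replacing $\kappa$ by $-\kappa$ if necessary, we may assume that
\[
S=\{s\in[l-1,l]:d_s\ge V_j/2\}
\]
has mass at least $(1-\theta)/2$. Fix $s_0\in S$ such that $S\cap[l-1,s_0]$ has mass at least $(1-\theta)/4$.

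For $t\ge j$, \eqref{eq:Z} and \eqref{eq:M} give
\[
\av{v(a-Z_t)}\ge J_t-\rho^{-1}\theta^{\lfloor t\rfloor-j}V_0,\qquad
J_t:=\inf_v\int_j^t\av{v\lambda_sq_{s,t}}\,d_s\dd s.
\]
Let $\delta_k=\inf_{[l,k]}d$ and $c_0=\rho e^{-L}(1-\theta)/8$. Restricting the last integral to $S\cap[l-1,s_0]$, or to $[l,k]$, we obtain
\begin{equation}\label{eq:J}
J_t\ge c_0e^{-L(t-l)}V_j\quad(t\ge s_0),\qquad
J_k\ge(1-\rho^{-1}\theta^{k-l})\delta_k\quad(k=l,\dots,T).
\end{equation}
Put $e_k=\rho^{-1}\theta^{k-j}V_0+e^L\epsilon_k$. Inequality \eqref{eq:onestep}, used at $s=s_0$ and then at $s=k\ge l$, reads
\[
\delta_l\ge c_0V_j-e_{l-1},\qquad\delta_{k+1}\ge\min\{\delta_k,\ J_k-e_k\}.
\]
Choose $i_0$ with $\sum_{i\ge i_0}\theta^i\le\rho/2$. Use the first bound of \eqref{eq:J} when $k<l+i_0$, and the second one afterwards. Since $\prod_{i\ge i_0}(1-\rho^{-1}\theta^i)\ge\frac12$, we find
\[
\delta_T\ge\tfrac12c_0e^{-Li_0}V_j-\sum_{k=l-1}^{T-1}e_k.
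\]
As $V_l\le V_j-\delta_T$, this is \eqref{eq:osc}.

\smallskip\noindent\emph{Step 3.} Applying \eqref{eq:osc} with $j=r,2r,\dots,r^2$, we get
\[
V_{T-r}\le(1-c)^rV_0+C(\theta^rV_0+\Sigma_r).
\]
By \eqref{eq:Z}, $|\kappa_T-Z_T|\le V_{T-r}+q_{T-r,T}V_0$. Since $\av{q_{T-r,T}^2}\le\theta^r$ and $V_0\le2e^L\Sigma_0$, assertion (ii) follows.
\end{proof}

\section{Periodic solutions for non monotone drifts}\label{sec:periodic}

We now show that Assumption \ref{H:mono} cannot be removed. In this section $n=\infty$.

\begin{theorem}\label{th:per}
Let $b$ satisfy Assumption \ref{H:conf}(i). Suppose that $b$ is differentiable at a point $x_0$ with $b(x_0)<0<b'(x_0)$. For every sufficiently small constant $\sigma>0$, there are a $C^\infty$ function $h$ and an initial condition with all moments, satisfying Assumption \ref{H:basic}, such that $t\mapsto[X_t]$ is periodic and not constant. For this solution,
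\begin{equation}\label{eq:fail}
\inf_{N\ge1}\ \limsup_{t\to\infty}\ \dBL([X^1_t],[X_t])>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $b$ satisfy Assumption \ref{H:conf}(i). Consider the equations \eqref{eq:main} with drift $b-\beta$, where $\beta\ge0$ and $\sigma>0$ are constants, and where $h$ and $X_0\in L^4$ satisfy Assumption \ref{H:basic}. The following are equivalent.
\begin{enumerate}[(a)]
\item The function $b$ is nonincreasing.
\item For all these data, $[X_t]$ converges weakly as $t\to\infty$.
\item For all these data, $\sup_{t\ge0}\dBL([X^1_t],[X_t])\to0$ as $N\to\infty$.
\item For all these data, $\sup_{t\ge0}\E|X^1_t-\bX^1_t|^2=O(1/N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Section \ref{sec:stable}, (a) implies (b) and (d), and (d) clearly implies (c). If (a) fails, the Lipschitz function $b$ has a positive derivative at some point $x_0$. For $\beta>b(x_0)^+$, Theorem \ref{th:per} contradicts both (b) and (c).
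\end{proof}

The periodic solution is obtained by a Hopf type argument, in the spirit of \cite{CR}, in which $h$ supplies the parameters. As in the mean field model of \cite{CTV}, the relevant spectrum is the set of zeros of a Laplace transform. The main point is to find a zero on the imaginary axis.

\subsection{The response function}

Translate so that $x_0=0$. Put $k_0=-b(0)>0$, $\hat b=b+k_0$, $\pi=\pi_{k_0}$ and $\cL=\frac{\sigma^2}2\partial_x^2+\hat b\,\partial_x$. Let $\cH$ and $\cV$ be the subspaces of centred functions in $L^2(\pi)$ and $H^1(\pi)$. The potential of $\pi$ is a bounded perturbation of a uniformly convex function, so $\pi$ satisfies a Poincar\'e inequality \cite{BaGL}. Thus the self-adjoint operator $A=-\cL$ on $\cH$, whose form is $\frac{\sigma^2}2\int f'g'\dd\pi$, has its spectrum bounded away from $0$.

Let $\iota(x)=x-\int y\,\pi(\mathrm dy)$. For a Lipschitz function $g$, set
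\[
\psi_s=(s+A)^{-1}\iota,\qquad G_g(s)=\int g'\psi_s'\dd\pi.
\]
The function $G_g$ is holomorphic near $\{\Re s\ge0\}$, and $G_g(\bar s)=\overline{G_g(s)}$. We need three more facts. First, if $g$ is increasing, then
\begin{equation}\label{eq:G0}
G_g(0)=\frac2{\sigma^2}\int g\,\iota\dd\pi>0.
\end{equation}
Second, let $\nu_\iota$ be the spectral measure of $\iota$. Then
\begin{equation}\label{eq:Gid}
G_\iota(s)=\frac2{\sigma^2}\int\frac{\lambda}{s+\lambda}\,\nu_\iota(\mathrm d\lambda)
\quad\text{has positive real part for }\Re s\ge0.
\end{equation}
Third, the spectral theorem shows that $s\psi_s\to\iota$ in $\cV$ as $|s|\to\infty$ with $\Re s\ge0$. In this limit,
\begin{equation}\label{eq:Ginf}
sG_g(s)\to\int g'\dd\pi.
\end{equation}

\begin{lemma}\label{lem:zero}
For every small $\sigma>0$, there are $\omega>0$ and real smooth functions $h_*,g_1,g_2$ such that $h_*'\ge1$, the functions $h_*'-1$, $g_1'$, $g_2'$ have compact support, and
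\[
G_{h_*}(i\omega)=0,\qquad G_{h_*}(ij\omega)\ne0\ \ (|j|\ge2),\qquad G_{g_1}(i\omega)=1,\qquad G_{g_2}(i\omega)=i.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a zero in the right half-plane.} Choose $\alpha,y_0>0$ with $\hat b(x)\ge\alpha x$ on $[0,y_0]$. Let $\phi_t$ be the flow of $\hat b$ and $y(t)=\phi_t(y_0)$, $t\in\R$. The function $y$ is positive and bounded, and $y(t)\le y_0e^{\alpha t}$ for $t\le0$. So $\hat y(s)=\int_\R e^{-st}y(t)\dd t$ is holomorphic on $\{0<\Re s<\alpha\}$ and positive on $(0,\alpha)$. Fix a nonreal $s$ in this strip with $\hat y(s)\ne0$.

The function $\Psi(x)=\int_0^\infty e^{-st}\phi_t(x)\dd t$ satisfies $\Psi(0)=0$ and
\[
\Psi(y(t))=e^{st}\big(\hat y(s)+o(1)\big),\qquad t\to-\infty.
\]
This curve spirals around the origin. We can therefore find $x_1,x_2,x_3>0$ such that $0$ is interior to the triangle with vertices $\Psi(x_j)-\Psi(0)$. This property is stable under small changes of the vertices.

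Let $Y^x$ be the diffusion with generator $\cL$ started at $x$. Up to an additive constant,
\[
\psi_s(x)=\int_0^\infty e^{-st}\,\E Y^x_t\dd t.
\]
As $\sigma\to0$, $\E Y^x_t\to\phi_t(x)$, and by \eqref{eq:diss} this expectation is bounded uniformly in $t$ and $\sigma\le1$. So for small $\sigma$, which we now fix, $0$ is interior to the triangle with vertices $\int_0^{x_j}\psi_s'\dd x$. By approximation, the same holds for vertices $\int\chi_j\psi'_s\dd\pi$, with suitable nonnegative $\chi_j\in C_c^\infty$. Every complex number is a nonnegative combination of these vertices. Hence there is a nonnegative $\chi\in C_c^\infty$ with
\[
\int(1+\chi)\psi_s'\dd\pi=0.
\]

\emph{Step 2: a zero on the imaginary axis.} For $\vartheta\in[0,1]$, let $h_\vartheta'=1+\vartheta\chi$. By \eqref{eq:Ginf}, the zeros of $G_{h_\vartheta}$ in $\{\Re s\ge0\}$ stay in a fixed compact set. So there is a smallest $\vartheta$ for which such a zero exists, and it is positive by \eqref{eq:Gid}. Call $h_*$ the corresponding function. By Hurwitz's theorem and minimality, $G_{h_*}$ has no zero in the open half-plane. By \eqref{eq:G0} and symmetry, it vanishes at some $i\omega$ with $\omega>0$. We take the largest such $\omega$.

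\emph{Step 3: the functions $g_1$ and $g_2$.} Suppose that the real linear map $g\mapsto G_g(i\omega)$, defined for $g'\in C_c^\infty$, is not onto $\mathbb C$. Then $\psi'_{i\omega}$ takes its values in a line through $0$. So $\psi_{i\omega}=zf$, with $z\ne0$ and $f\ne0$ real. Taking imaginary and real parts in $i\omega f+Af=\iota/z$, we see that $\iota$ is an eigenfunction of $A$. Since $A\iota=-\hat b$, the drift is affine. This is impossible, because $b'$ takes both signs.
\end{proof}

\subsection{Construction of the periodic solution}

Let $\T=\R/(2\pi/\omega)\mathbb Z$, and let $L^2_0$ be the space of real functions in $L^2(\T)$ with mean zero. We look for a solution with $\mathrm dK_t=(k_0+\kappa(t))\dd t$ and $[X_t]=(1+f_t)\pi$, where $\kappa\in L_0^2$. The Fokker--Planck equation is
\begin{equation}\label{eq:FP}
\frac{\mathrm d}{\mathrm dt}\int\phi f_t\dd\pi+\frac{\sigma^2}2\int\phi'f_t'\dd\pi
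=\kappa(t)\int\phi'(1+f_t)\dd\pi,\qquad\phi\in H^1(\pi).
\end{equation}
The space $\mathcal W=L^2(\T;\cV)\cap H^1(\T;\cV')$ embeds continuously in $C(\T;\cH)$. By Fourier series, $\partial_t+A$ is an isomorphism from $\mathcal W$ onto $L^2(\T;\cV')$. The term $\kappa\int\phi'f\dd\pi$ defines a bounded bilinear map from $L^2_0\times C(\T;\cH)$ to $L^2(\T;\cV')$. For small $\kappa$, a Neumann series therefore gives a unique solution $f^\kappa\in\mathcal W$ of \eqref{eq:FP}. It is analytic in $\kappa$, and $f^0=0$.

For $z\in\R^2$, put $h^z=h_*+z_1g_1+z_2g_2$ and
\[
\Phi(\kappa,z)=\frac{\mathrm d}{\mathrm dt}\int h^zf^\kappa_t\dd\pi\ \in L^2_0.
\]
This map is analytic and $\Phi(0,z)=0$. The linearization of \eqref{eq:FP} at $\kappa=0$ sends $e^{st}$ to $e^{st}\frac2{\sigma^2}A\psi_s$. So $\partial_\kappa\Phi(0,z)$ multiplies the $j$-th Fourier coefficient by $ij\omega\,G_{h^z}(ij\omega)$.

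Let $v$ range over the subspace of $L^2_0$ spanned by the modes $|j|\ge2$, and consider
\[
\widetilde\Phi(\eps,v,z)=\eps^{-1}\Phi\big(\eps(\cos\omega t+v),z\big).
\]
This map extends analytically to $\eps=0$, and $\widetilde\Phi(0,0,0)=0$. By Lemma \ref{lem:zero} and \eqref{eq:Ginf}, its derivative in $v$ at the origin is an automorphism of the modes $|j|\ge2$. Its derivative in $z$ is $z\mapsto\Re\big(i\omega(z_1+iz_2)e^{i\omega t}\big)$, a bijection onto the modes $j=\pm1$. The implicit function theorem gives arbitrarily small $\kappa\ne0$ and $z$ with $\Phi(\kappa,z)=0$.

Write $f=f^\kappa$. Subtracting a constant from $h^z$, we get a smooth bi-Lipschitz $h$ with $h'\ge\frac12$ and
\begin{equation}\label{eq:sat}
\int h(1+f_t)\dd\pi=0\quad\text{for all }t.
\end{equation}
The choice $\phi=h$ in \eqref{eq:FP} gives $\kappa(t)\int h'(1+f_t)\dd\pi=-\int f_t\,\cL h\dd\pi$. As $f$ is small in $C(\T;\cH)$, the function $\kappa$ is continuous and uniformly small. In particular $k_0+\kappa>0$.

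Let us check that $u=(1+f)^-$ vanishes. The usual chain rule in $\mathcal W$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int u_t^2\dd\pi=-\frac{\sigma^2}2\int(u_t')^2\dd\pi+\kappa(t)\int u_tu_t'\dd\pi.
\]
Since $\pi(u_t\ne0)\le\int f_t^2\dd\pi\le\frac12$, we have $\int u_t^2\dd\pi\le2\,\mathrm{Var}_\pi(u_t)\le C\int(u_t')^2\dd\pi$. For small $\kappa$, the right-hand side above is thus at most $-c\int u_t^2\dd\pi$. Periodicity forces $u=0$.

So $\mu_t=(1+f_t)\pi$ is a probability, and it has all moments. We use the superposition principle \cite[Theorem 2.5]{Tre}: a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable for $\mu_t(\mathrm dx)\dd t$ on bounded time intervals, is the flow of marginals of a weak solution of the associated SDE. Here the drift $b+k_0+\kappa(t)$ is Lipschitz in space, so $\mu_t$ is the law of the strong solution started from $\mu_0$. By \eqref{eq:sat}, this process solves \eqref{eq:main}. If $\mu_t$ were constant, the identity $\frac{\mathrm d}{\mathrm dt}\E X_t=\E\hat b(X_t)+\kappa(t)$ would make $\kappa$ constant, hence zero. This proves the first part of Theorem \ref{th:per}.

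\subsection{Behaviour of the particle system}

\begin{proof}[Proof of \eqref{eq:fail}]
It suffices to show that $[X^1_t]$ converges as $t\to\infty$ for each fixed $N$. The upper limit in \eqref{eq:fail} is then at least $\frac12\max_{s,t}\dBL(\mu_s,\mu_t)$.

The vector $\mathbf X=(X^i)$ is a Markov process in $\mathcal D=\{x:\sum_ih(x_i)\ge0\}$, with semigroup $(P_t)$. We apply Harris' theorem in the form of \cite{HM}: if $P_1V\le\gamma V+C$ with $V\ge0$ and $\gamma<1$, and if on each sublevel set of $V$ the measures $P_1(x,\cdot)$ dominate a common nonzero measure, then $P_1$ has a unique invariant probability, which attracts every initial law in total variation. By uniqueness this probability is invariant under every $P_t$, so the convergence holds in continuous time.

Let $x_*$ be the zero of $h$, and put
\[
\bar x=\frac1N\sum_ix_i,\qquad Q=1+\sum_i(x_i-\bar x)^2,\qquad\phi=(\bar x-x_*-\sqrt Q)^+.
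\]
The function $Q$ is constant in the direction of reflection $(1,\dots,1)$. The function $\phi$ vanishes near $\partial\mathcal D$, where $\min_ix_i\le x_*$. So the reflection does not appear in It\^o's formula for $Q$ or for $\phi^2$. Let $\cL_N$ be the generator of the unreflected particles. By \eqref{eq:diss},
\[
\cL_NQ\le C-cQ,\qquad\cL_N\phi^2\le2\phi\big(b(\bar x)+C\sqrt Q\big)+C\le-c\phi^2+CQ.
\]
Thus $V=\phi^2+C'Q$ satisfies the first condition when $C'$ is large. Its sublevel sets are compact, because $\bar x\ge x_*-\sqrt Q$ on $\mathcal D$.

Each $X^i$ lies above the unreflected solution with the same starting point. Together with the bound on $\E V(\mathbf X_{1/2})$, this shows that, uniformly over a compact set of starting points, $\mathbf X_{1/2}$ belongs to a fixed cube $[x_*+1,x^*]^N$ with probability bounded below. From there the particles are independent unreflected diffusions until one of them reaches $x_*$. By Girsanov's theorem, the density at time $\frac12$ of such a diffusion killed at $x_*$ is bounded below on compact subsets of $(x_*,\infty)^2$. This gives the second condition.
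\end{proof}

\section{Chaotic solutions in the Black--Scholes model}\label{sec:chaos}

In this section $n=\infty$ and
\begin{equation}\label{eq:BS}
b(x)=-\beta-ax,\qquad\sigma(x)=\gamma x,\qquad\beta>0,\quad0<3\gamma^2<2a.
\end{equation}
Without reflection, the equation is a strict contraction in $L^2$ and the mean converges to $-\beta/a$.

\begin{theorem}\label{th:chaos}
For any coefficients \eqref{eq:BS}, there are a concave $C^\infty$ function $h$ with bounded derivatives, satisfying Assumption \ref{H:basic}(ii), and constants $P,\ell,c,C>0$ with the following property. To each sequence $\sq\in\{0,1\}^{\mathbb N}$ one can associate an initial law, which satisfies the constraint and has a finite moment of order larger than $4$, so that (i) and (ii) hold.
\begin{enumerate}[(i)]
\item There are numbers $-2=\tau_0<\tau_1<\cdots$ with
\[
\tau_{j+1}-\tau_j\in[19,22]\ \text{ if }\sq_j=0,\qquad\tau_{j+1}-\tau_j\in[29,32]\ \text{ if }\sq_j=1,
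\]
such that $t\mapsto\E X_{Pt}+\beta/a$ stays in $[0,\ell]$ outside $\bigcup_{j\ge1}[\tau_j,\tau_j+2]$, and exceeds $3\ell$ at some point of each interval $[\tau_j,\tau_j+1]$, $j\ge1$.
\item For almost every $\sq$ under fair coin tossing, and for all large $N$,
\[
\sup_{t\le C\log N}\dBL([X^1_t],[X_t])\ge c.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These data satisfy all the assumptions of \cite{BCGL}. By (ii), a bound $\sup_{t\le T}\E|X^1_t-\bX^1_t|^2\le C(T)N^{-\alpha}$ with $\alpha>0$ forces $C(T)$ to grow at least exponentially. The example is constructed for this purpose: its solutions are negative, so that they describe a liability, and the ratio $M/m$ is very large.
\end{remark}

The mechanism is a delay. Capital added now affects the far tail of the law only much later, and a concave $h$ can give that tail a large weight. We use this to reduce \eqref{eq:main}, up to a small error, to a scalar equation with a prescribed memory kernel. We then choose the kernel so that a covering argument, as in \cite{LY}, applies. Chaos created by delayed feedback is classical for deterministic equations, see \cite{HW}.

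Rescaling time and space, we assume that $a=\beta=1$.

\subsection{The constraint as a delay}

Let $B$ be a two-sided Brownian motion, and put
\[
p=1+2/\gamma^2>4,\qquad\nu=1+\gamma^2/2,\qquad S_t=e^{\gamma B_t-\nu t}.
\]
For $r\ge0$ we have $\E S_r^q=\exp(\gamma^2rq(q-p)/2)$. For $\delta\in(0,\frac16]$ and a measurable $k:\R\to[0,3\delta]$, define
\[
Y^k_t=\int_{-\infty}^t(1-k_s)\frac{S_t}{S_s}\dd s,\qquad
u^k(t)=1-\E Y^k_t=\int_0^\infty e^{-r}k_{t-r}\dd r.
\]
Then $X=-Y^k$ satisfies the first equation of \eqref{eq:main} with $\mathrm dK_t=k_t\dd t$. Moreover $\frac12Y^0\le Y^k\le Y^0$. The process $Y^0$ is stationary and, by Minkowski's inequality, has finite moments of all orders $q\in[1,p)$. Kernels are extended by $0$ to the negative half-line, and $*$ denotes convolution on $\R$.

\begin{lemma}\label{lem:delay}
Let $w\in C_c^\infty((0,\infty))$ be nonnegative, let $w_\eps(r)=\eps w(\eps r)$, and let $\eta>0$. There is $\delta\in(0,\frac16]$ such that the following holds for every small $\eps>0$. There are a constant $\Lambda_*$ and a smooth, convex, nondecreasing function $\varphi$, with $\varphi''$ compactly supported, such that for every $k:\R\to[0,3\delta]$ the function $\Lambda^k(t)=\E\varphi(Y^k_t)$ satisfies
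\[
\mathrm{Lip}(\Lambda^k)\le\eta\delta,\qquad|\Lambda^k-\Lambda_*+w_\eps*u^k|\le\eta\delta.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be exponential with parameter $p-1$, and let $\mathcal N$ be an independent standard Gaussian variable. Put $c_1=1/(p\,\E(Y^0_0)^{p-1})$. Define $\varphi=0$ on $(-\infty,1]$ and, for $y>0$,
\[
\varphi'(y)=c_1\eps(p-1)\int_{-\infty}^{\log y}e^{(p-1)z}w(\eps z/\nu)\dd z
=c_1\eps\,y^{p-1}\,\E\,w\big(\eps(\log y-\zeta)/\nu\big).
\]
The first expression shows that $\varphi$ has the stated shape.

We use the Cram\'er change of measure, familiar from the study of the tail of $Y^0$ \cite{Gol}. Under the probability $S_r^p\cdot\mathbb P$, the variable $\log S_r$ is Gaussian with mean $\nu r$ and variance $\gamma^2r$. Hence $F(r,y)=\E\varphi(yS_r)$ satisfies $\partial_yF(r,y)=c_1y^{p-1}\Gamma(r,y)$, where
\[
\Gamma(r,y)=\eps\,\E\,w\Big(\eps r+\frac\eps\nu\big(\log y+\gamma\sqrt r\,\mathcal N-\zeta\big)\Big).
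\]
Also $\partial_rF=-y\,\partial_yF+\frac{\gamma^2}2y^2\partial_y^2F$ and $0\le F(r,y)\le\|\varphi'\|_\infty\,ye^{-r}$. Apply It\^o's formula to $F(t-s,Y^k_s)$ and let the initial time tend to $-\infty$. This gives
\begin{equation}\label{eq:duh}
\Lambda^k(t)=c_1\int_{-\infty}^t(1-k_s)\,\E\big[(Y^k_s)^{p-1}\,\Gamma(t-s,Y^k_s)\big]\dd s.
\end{equation}

The constants below do not depend on $k$, $\delta$ or $\eps$. We have $|w|+|w'|+|w''|\le Ce^{-x}$ on $\R$. Moreover, $\partial_r\Gamma$ is obtained from $\Gamma$ by replacing $w$ with $\eps w'+\frac{\eps^2\gamma^2}{2\nu^2}w''$. For small $\eps$ it follows that
\[
\Gamma+\eps^{-1}|\partial_r\Gamma|\le C\eps\,e^{-\eps r/2}y^{-\eps/\nu},\qquad
|\Gamma(r,y)-w_\eps(r)|\le C\eps^2\big(1+|\log y|+\sqrt r\big).
\]
The expectations of $(Y^k_s)^{p-1-\eps/\nu}$ and $(Y^k_s)^{p-1}(1+|\log Y^k_s|)$ are uniformly bounded. So \eqref{eq:duh} gives $\mathrm{Lip}(\Lambda^k)\le C\eps$. Replacing $\Gamma$ by $w_\eps$ in \eqref{eq:duh} makes an error of at most
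\[
C\int_0^\infty\min\{e^{-x/2},\ \eps+\sqrt{\eps x}\}\dd x=o(1),\qquad\eps\to0.
\]

Next, $0\le Y^0_s-Y^k_s\le3\delta Y^0_s$. Taylor's formula and stationarity give
\[
c_1(1-k_s)\,\E(Y^k_s)^{p-1}=\frac1p\big(1-k_s-(p-1)(g*k)(s)\big)+O(\delta^2),
\]
where $g(r)=\E[(Y^0_0)^{p-2}/S_{-r}]\big/\E(Y^0_0)^{p-1}$ is a probability density on $(0,\infty)$. For any fixed probability density $g$, one has $\|w_\eps*g-w_\eps\|_{L^1}\to0$. Using this for the present $g$ and for $e^{-r}$, we obtain
\[
\Lambda^k=\frac1p\int w-w_\eps*u^k+O(\delta^2)+o(1),
\]
uniformly in $k$ and $t$. It remains to choose $\delta$ small, and then $\eps$ small.
\end{proof}

\subsection{Pulses of a scalar equation}

Fix the numbers
\[
H=10^5,\qquad T_0=20,\quad T_1=30,\qquad L_0=80,\quad L_1=20.
\]
Define a kernel $w^\circ$, equal to $0$ outside $[1,34]$, by
\[
w^\circ(r)=
\begin{cases}
L_i+H(T_i-r)^+&\text{if }r\in[T_i-3,T_i+4],\ i=0,1,\\
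H&\text{elsewhere in }[1,34].
\end{cases}
\]
Let $\eta_0=10^{-6}/(1+\|w^\circ\|_{L^1})$. We consider continuous functions $v:\R\to[0,\infty)$ such that
\begin{equation}\label{eq:ren}
\big|v(t)-\big(1-(w^\circ*v)(t)\big)^+\big|\le\eta_0,\qquad t\ge0.
\end{equation}
Say that $v$ has a \emph{pulse} at $\tau$ if $v\le\eta_0$ on $[\tau-15,\tau]$ and $\int_\tau^{\tau+1}v\ge2/H$. The \emph{area} of the pulse is $A=\int_\tau^{\tau+2}v$. Finally, put
\[
J_i=\Big[\frac1{2L_i},\frac{0.999}{L_i}\Big]\subset J:=\Big[\frac1{160},\frac1{20}\Big],\qquad i=0,1.
\]

\begin{lemma}\label{lem:pulse}
Let $v$ satisfy \eqref{eq:ren} and have a pulse at $\tau\ge-2$ with area $A\in J_i$. Put $x=1-L_iA\in[10^{-3},\frac12]$ and
\[
f(t)=x-H\int_\tau^{\tau+2}(T_i-t+s)^+v(s)\dd s.
\]
Then $f$ has a unique zero $\tau'$, at which it changes sign, and $\tau'-\tau\in(T_i-1,T_i+2)$. Moreover $v\le\eta_0$ on $[\tau+2,\tau']$, and $v$ has a pulse at $\tau'$ with area $A'\in[x/7,3x]$.
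\end{lemma}

\begin{proof}
Shift time so that $\tau=0$. We shall use \eqref{eq:ren} only for $t\ge2$. The function $f$ is concave and nondecreasing, $f(T_i-1)\le x-HA<0$, and $f=x$ on $[T_i+2,\infty)$. This proves the assertions about its zero. Since $f(\tau'+3)=x$, concavity gives
\begin{equation}\label{eq:conc}
f(\tau'+r)\ge xr/3,\qquad0\le r\le3.
\end{equation}

We claim that $w^\circ*v\ge2$ on $[2,T_i-1]$. On $[2,3]$, it is at least $H\int_0^1v\ge2$. On $[3,T_i-1]$, it is at least $A\inf_{[1,T_i-1]}w^\circ$. This is at least $HA\ge2$ if $i=0$, and at least $80A\ge2$ if $i=1$.

For $t\in[T_i-1,T_i+4]$, the definition of $w^\circ$ gives
\begin{equation}\label{eq:inh}
\int_0^2w^\circ(t-s)v(s)\dd s=1-f(t).
\end{equation}
Hence $v\le f^++\eta_0$ on this interval. It follows that $v\le\eta_0$ on $[2,\tau']$, which contains $[\tau'-15,\tau']$, and that $A'\le2x+2\eta_0\le3x$.

For $t\in[\tau',\tau'+1]$, the convolution $(w^\circ*v)(t)$ only involves the values of $v$ on $[-15,\tau']$. Outside $[0,2]$, these are at most $\eta_0$. So \eqref{eq:inh} gives $v(t)\ge f(t)-10^{-6}$. By \eqref{eq:conc},
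\[
A'\ge\int_{\tau'}^{\tau'+1}v\ge\frac x6-10^{-6}\ge\frac x7\ge\frac2H.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:chaos}}

\emph{Step 1: the data.} Let $\eta=\eta_0/3$. Choose a nonnegative $w\in C_c^\infty((0,\infty))$ with $\|w-w^\circ\|_{L^1}\le\eta/2$. Take $\delta,\eps,\varphi,\Lambda_*$ from Lemma \ref{lem:delay}, with $\eps<\frac12$ and $e^{-1/\eps}\le\eta$. Set
\[
h(x)=x-\varphi(-x)+1+\Lambda_*-\delta.
\]
This function is smooth and concave, its derivatives are bounded, and $1\le h'\le M$ for some $M$.

Let $z\in I_0=[10^{-3},10^{-1}]$. Independently of $B$, choose $k$ on $(-\infty,0)$ equal to $\delta\mathbf 1_{[-2/\eps,-1/\eps]}$ with probability $z$, and equal to $0$ otherwise. Put $X_t=-Y^k_t$ for $t\le0$. The law $\mu^z$ of $X_0$ is a mixture of two fixed laws with weights $z$ and $1-z$, and it has all moments of order less than $p$. Define
\[
u(t)=1+\E X_t,\qquad O(t)=\E\varphi(-X_t)-\Lambda_*+\delta,\qquad v(t)=u(t/\eps)/\delta,
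\]
so that $\E h(X_t)=u(t)-O(t)$. For $t\le0$ the function $v$ is explicit. It takes values in $[0,1]$, vanishes on $(-\infty,-2]$, and satisfies
\begin{equation}\label{eq:init}
v(0)\le\eta,\qquad(1-\eps)z\le\int_{-2}^{-1}v\le\int_{-2}^0v\le z.
\end{equation}
Thus $v$ has a pulse at $\tau_0=-2$, and $(w^\circ*v)(0)\ge50$. Lemma \ref{lem:delay}, averaged over the two choices of $k$, gives $O(0)<0$. Hence $\E h(X_0)>0$. For $t\ge0$, let $(X,K)$ be the solution of \eqref{eq:main} started from $X_0$, and define $u,O,v$ by the same formulas.

\smallskip\noindent\emph{Step 2: the function $v$ satisfies \eqref{eq:ren}.} By It\^o's formula, $y(t)=\E h(X_t)$ satisfies
\[
\mathrm dy=\E h'(X_t)\,(\mathrm dK_t-\bar k_t\dd t),\qquad
\bar k_t=-\frac{\E(bh'+\frac12\sigma^2h'')(X_t)}{\E h'(X_t)},
\]
and $\bar k$ is continuous. Since $y$ is continuous with finite variation, $\mathbf 1_{y=0}\dd y=0$. As $\mathrm dK$ is carried by $\{y=0\}$, we obtain $\mathrm dK_t=k_t\dd t$ with $k=\bar k\,\mathbf 1_{y=0}$. Note also that $u'=k-u$.

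Let $t^*$ be the supremum of the times $t$ such that $k\le3\delta$ a.e.\ on $[0,t]$. It is positive because $y(0)>0$. Up to time $t^*$, Lemma \ref{lem:delay} applies to each of the two possible pasts followed by $k$. Averaging, we get
\begin{equation}\label{eq:O}
|O'|\le\eta\delta\ \text{ a.e.},\qquad|O-\delta+w_\eps*u|\le\eta\delta.
\end{equation}
Whenever $u-O^+>\eta\delta$, we have $k=0$, and so $(u-O^+)'\le-u+\eta\delta<0$ a.e. By \eqref{eq:init} and the constraint, it follows that up to time $t^*$,
\begin{equation}\label{eq:uO}
O^+\le u\le O^++\eta\delta\le(1+2\eta)\delta.
\end{equation}
Comparing $y'=\E h'(X_t)(k-\bar k)$ with $y'=k-u-O'$, we find, a.e.\ up to time $t^*$,
\[
\bar k=\Big(1-\frac1{\E h'(X_t)}\Big)k+\frac{u+O'}{\E h'(X_t)}\le3\delta-\frac\delta M,
\]
because $u+O'\le2\delta$. If $t^*$ were finite, the continuity of $\bar k$ would give $k\le3\delta$ beyond $t^*$. So $t^*=\infty$. Now \eqref{eq:O} and \eqref{eq:uO} show that $0\le v\le2$ and $|v-(1-w*v)^+|\le2\eta$ on $[0,\infty)$. By the choice of $w$, this implies \eqref{eq:ren}.

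\smallskip\noindent\emph{Step 3: proof of (i).} The map $z\mapsto\mu^z$ is continuous for $W_2$. So $v$ depends continuously on $z$, locally uniformly in time. Given $\sq$, we construct nested compact intervals $I_j$ with the following property: for $z\in I_j$, the function $v$ has a pulse at $\tau_j(z)$ with area $A_j(z)$, both are continuous in $z$, and $A_j(I_j)\supset J$.

For $j=0$ this follows from \eqref{eq:init}. Given $I_j$, the intermediate value theorem provides a compact subinterval $I_{j+1}$ with $A_j(I_{j+1})=J_{\sq_j}$. On it, Lemma \ref{lem:pulse} defines $\tau_{j+1}$ and $A_{j+1}$. They are continuous, since $\tau_{j+1}$ is the unique zero, with a change of sign, of a function which depends continuously on $z$. When $A_j$ is the left end of $J_{\sq_j}$, we have $x=\frac12$ and $A_{j+1}\ge\frac1{14}>\frac1{20}$. When it is the right end, we have $x=10^{-3}$ and $A_{j+1}\le0.003<\frac1{160}$. Hence $A_{j+1}(I_{j+1})\supset J$.

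Choose $z(\sq)\in\bigcap_jI_j$. For the initial law $\mu^{z(\sq)}$, Lemma \ref{lem:pulse} gives (i) with $P=1/\eps$ and $\ell=\eta_0\delta$, because $2/H>3\eta_0$.

\smallskip\noindent\emph{Step 4: proof of (ii).} Let $X,X'$ correspond to $\sq,\sq'$, and let $l\ge1$ be an integer. We claim that
\begin{equation}\label{eq:sep}
\sup_{0\le t\le32lP}|\E X_t-\E X'_t|\le\ell
\quad\Longrightarrow\quad\sq_j=\sq'_j\ \text{ for all }j<l.
\end{equation}
Indeed, by (i), each $\tau_j$ with $1\le j\le l$ is then within distance $2$ of some $\tau'_{j'}$. Suppose that $j<l$ and $|\tau_j-\tau'_j|\le2$, which holds for $j=0$. A point $\tau'_{j'}$ within distance $2$ of $\tau_{j+1}$ satisfies $\tau'_{j'}-\tau'_j\in[15,36]$, so $j'=j+1$. The gaps $\tau_{j+1}-\tau_j$ and $\tau'_{j+1}-\tau'_j$ then differ by at most $4$, whence $\sq_j=\sq'_j$. This proves \eqref{eq:sep} by induction.

All our solutions satisfy $|X_t|\le Y^0_t$, so they are uniformly bounded in $L^2$. By truncation, there is $c>0$ such that $\dBL([X_t],[X'_t])\le3c$ implies $|\E X_t-\E X'_t|\le\ell$.

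The law of the particle $X^1_t$ is the image of $(\mu^z)^{\otimes N}$ under a Markov kernel that does not depend on $z$. It is therefore $2N$-Lipschitz in $z$ for $\dBL$, uniformly in $t$. Cut $I_0$ into at most $CN$ intervals of length at most $c/(2N)$. Call $\sq$ \emph{accurate} if
\[
\sup_{t\le32lP}\dBL([X^1_t],[X_t])<c
\]
for the initial law $\mu^{z(\sq)}$. If two accurate sequences have their parameters in the same interval, the corresponding laws $[X_t]$ stay within $3c$ of each other up to time $32lP$. By \eqref{eq:sep}, these sequences have the same first $l$ symbols. So the accurate sequences are covered by at most $CN$ cylinders, each of probability $2^{-l}$. For $l=\lceil3\log_2N\rceil$ the total probability is at most $CN^{-2}$, and the Borel--Cantelli lemma gives (ii).\qed

\begin{remark}
Step 4 only uses the fact that the particle system depends on the initial law through $N$ independent samples. Assertion (ii) therefore also holds for the Euler scheme, however the step is chosen as a function of $N$.
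\end{remark}

\end{document}
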